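# A short proof of the compositional shuffle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Haglund–Morse–Zabrocki formula for $\nabla C_\alpha$ directly from three classical facts about Macdonald polynomials. Labelled Dyck paths become words in $q$-commuting variables. An ordered product of $q$-exponentials maps symmetric functions into this algebra, and a twisted trace maps them back. The composite is $\nabla$, up to a sign and a plethystic substitution. We also give short independent proofs of the main symmetric function identities of Haglund, Morse and Zabrocki.

## 1. Introduction

### Statements

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$. We use plethystic notation, so that $p_r[-X]=-p_r[X]$, and we put
$$\Omega[X]=\sum_{k\ge0}h_k[X],\qquad M=(1-q)(1-t),\qquad (z;q)_k=\prod_{i=0}^{k-1}(1-q^iz).$$
The operator $\nabla$ of [BGHT] is defined on modified Macdonald polynomials by $\nabla\tilde H_\mu=q^{n(\mu')}t^{n(\mu)}\tilde H_\mu$.

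For $f\in\Lambda$, define $f^{(j)}$ by $f[X+(1-q)z]=\sum_j f^{(j)}z^j$, and set
$$\mathsf C_kf=-\sum_{j\ge0}q^{1-k-j}h_{k+j}\,f^{(j)},\qquad \mathsf B_kf=\sum_{j\ge0}h_{k+j}[-X]\,f^{(j)}.$$
These are $(-1)^k$ times the operators $\mathbb C_k,\mathbb B_k$ of [HMZ]. For a composition $\alpha=(\alpha_1,\dots,\alpha_l)\models n$, let
$$C_\alpha=(-1)^n\,\mathsf C_{\alpha_1}\cdots\mathsf C_{\alpha_l}1,\qquad B_\alpha=(-1)^n\,\mathsf B_{\alpha_l}\cdots\mathsf B_{\alpha_1}1 .$$
Write $\beta\le\alpha$ if $\beta$ refines $\alpha$. If $\beta$ splits $\alpha_k$ into $r_k$ parts, put $\operatorname{doff}_\alpha(\beta)=\sum_k(l-k)r_k$.

A *labelled Dyck path* $\pi$ is a sequence of integer pairs $(a_1,i_1),\dots,(a_n,i_n)$, with *levels* $a_k\ge0$ and *labels* $i_k\ge1$, such that $a_1=0$ and, for each $k<n$,
$$a_{k+1}\le a_k,\qquad\text{or}\qquad a_{k+1}=a_k+1\ \text{ and }\ i_k<i_{k+1}.\tag{1}$$
The statistic $\operatorname{dinv}(\pi)$ counts the pairs $k<m$ with
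$$a_k=a_m\ \text{ and }\ i_k<i_m,\qquad\text{or}\qquad a_k=a_m+1\ \text{ and }\ i_k>i_m.\tag{2}$$
Put $\operatorname{wt}(\pi)=q^{\operatorname{dinv}(\pi)}\prod_k t^{a_k}x_{i_k}$. Cut $\pi$ just before each entry of level $0$. The lengths of the pieces form the composition $\operatorname{touch}(\pi)$.

**Theorem A (compositional shuffle theorem).** *For every composition $\alpha$,*
$$\nabla C_\alpha=\sum_{\operatorname{touch}(\pi)=\alpha}\operatorname{wt}(\pi),\tag{A1}$$
$$\nabla B_\alpha=\sum_{\operatorname{touch}(\pi)\le\alpha}q^{\operatorname{doff}_\alpha(\operatorname{touch}\pi)}\operatorname{wt}(\pi).\tag{A2}$$

**Theorem B.** *For $n\ge1$, define $E_{n,k}$ by $e_n\big[X\frac{1-z}{1-q}\big]=\sum_{k=1}^n\frac{(z;q)_k}{(q;q)_k}E_{n,k}$. Then, with arrows denoting reversal,*
$$E_{n,k}=\sum_{\alpha\models n,\ \ell(\alpha)=k}C_\alpha,\tag{B1}$$
$$B_\alpha=\sum_{\beta\le\alpha}q^{\operatorname{doff}_\alpha(\beta)}C_\beta,\tag{B2}$$
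$$C_\alpha=\sum_{\beta\le\alpha}(-q)^{\ell(\alpha)-\ell(\beta)}q^{-\operatorname{doff}_{\overleftarrow\alpha}(\overleftarrow\beta)}B_\beta.\tag{B3}$$

Theorem A is the central statement of [HMZ], where it is a conjecture refining the shuffle conjecture of [HHLRU]. Theorem B and the equivalence of (A1) with (A2) are the main results proved there. We prove all of them.

### Previous proofs

Theorem A was proved by Carlsson and Mellit [CM1]; see also the exposition [HX]. Their proof uses the zeta map, plethystic identities for LLT polynomials, and Hecke, raising and lowering operators on $\bigoplus_k\Lambda[y_1,\dots,y_k]$. It analyses this space as a module over the double Dyck path algebra and obtains $\nabla$ from an antilinear involution. Mellit's rational generalization [Mel] and the nonsymmetric version [BHMPS2] build on the same algebra.

Other methods are known for related statements.

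- Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS1] prove the formula for $\nabla e_n$ using the elliptic Hall algebra and nonsymmetric Hall–Littlewood polynomials. They note that their results do not cover the compositional theorem.
- Carlsson and Mellit [CM2] deduce the formula for $\nabla e_n$ from a formula for $\nabla$ applied to the Cauchy kernel.
- Kim and Oh [KO2] rewrite the rational compositional theorem in terms of determinants of combinatorial operators, using a generalized Shareshian–Wachs involution. This ties it to the Loehr–Warrington formula for $\nabla s_\lambda$, itself a substantial theorem [BHMPS3, KO1].

The proof of (B1) in [HMZ] combines a specialization of the Macdonald Cauchy identity, a straightening law for the $\mathbb C_k$, and an expansion of Bernstein's operators.

### What is new

The contribution is the proof of (A1) in Sections 2–5. It uses no Dyck path algebra, Hecke algebra, elliptic Hall algebra, LLT theory or zeta map. It does not assume that the right side of (A1) is symmetric. Beyond elementary symmetric function theory and the $q$-binomial theorem, it uses only the following classical facts.

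- **(F1)** $\Omega[-XZ/M]=\sum_\mu c_\mu\tilde H_\mu[X]\tilde H_\mu[Z]$, with every $c_\mu\in\mathbb Q(q,t)$ nonzero.
- **(F2)** The operator $D_0f=[z^0]\,\Omega[-zX]f[X+M/z]$ satisfies $D_0\tilde H_\mu=\delta_\mu\tilde H_\mu$, where $\delta_\mu=1-M\sum_j\sum_{i=1}^{\mu_j}q^{i-1}t^{j-1}$. These eigenvalues are visibly distinct.
- **(F3)** $\tilde H_\mu[1]=1$ and $\tilde H_\mu[-1]=(-1)^{|\mu|}q^{n(\mu')}t^{n(\mu)}$.

These are the Cauchy identity, the eigenoperator and the specialization formula of [Mac, Ch. VI], written for the basis $\tilde H_\mu$. See [GHT], and [Hai, Prop. 2.4] for (F2).

The main device is Lemma 4. Applied once, it produces the operators $\mathsf C_k$. Applied a second time, it produces $D_0$, and this identifies $\nabla$. Section 6, which proves Theorem B independently, reduces (B1) to a single $q$-difference equation.

Several ingredients have antecedents, although all are proved here.

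- Proposition 7 is in substance the kernel formula of [CM2] for the first power of $\nabla$. It is proved there by triangularity and, separately, by counting bundles. The symmetry between the two alphabets also appears there.
- The commuting family in Lemma 3 is a counterpart of the symmetry theorem of [SW] and of the commuting operators of [KO1, KO2]. Its proof is a pentagon argument of the kind used for Baxter operators; compare [FK, Vol].
- Proposition 5 is close in spirit to the reformulation in [KO2].
- The rotation in Lemma 1 is a familiar move on Dyck paths, used for instance in [CM1].

## 2. Paths as words in $q$-commuting variables

Fix $\alpha\models n$ and $N\ge n$. It suffices to prove (A1) in the variables $x_1,\dots,x_N$.

Encode a pair $(a,i)$, with $a\ge0$ and $1\le i\le N$, by the *letter* $u=aN+N-i$. The letters are then exactly the nonnegative integers, and those of level $0$ are the $u<N$. Conditions (1) and (2) become, respectively,
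$$u_{k+1}<u_k+N\qquad\text{and}\qquad 0<u_k-u_m<N .$$
Call a word *admissible* if the first inequality holds for all its adjacent pairs.

Let $\mathcal T$ be the algebra of formal power series over $\mathbb Q(q)$ in $y_0,y_1,\dots$, subject to
$$y_uy_v=q\,y_vy_u\quad(0<u-v<N),\qquad y_uy_v=y_vy_u\quad(u-v\ge N).$$
Its elements are arbitrary, possibly infinite, linear combinations of the *sorted* monomials $y_{u_1}\cdots y_{u_m}$ with $u_1\le\dots\le u_m$.

Define a linear map $\tau$ on sorted monomials by replacing each $y_u$ by $t^ax_i$, where $u$ encodes $(a,i)$. Only finitely many sorted monomials have a given image, so $\tau$ is defined on all of $\mathcal T$. Sorting an arbitrary word produces one factor $q$ for each dinv pair. Hence, for every word,
$$\tau(y_{u_1}\cdots y_{u_m})=q^{\operatorname{dinv}}\prod_kt^{a_k}x_{i_k}.\tag{3}$$
We extend scalars in $\mathcal T$ to $\mathbb Q(q,t)$. The values of $\tau$ have coefficients in the field $\mathbb Q(q)((t))$. Auxiliary variables $z,w,z_j$ are central.

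Let $P_k$ be the sum of $y_{u_1}\cdots y_{u_k}$ over all admissible words with $u_1<N\le u_2,\dots,u_k$. Any concatenation of such words is admissible, so (3) gives
$$\sum_{\operatorname{touch}(\pi)=\alpha}\operatorname{wt}(\pi)=\tau(P_{\alpha_1}\cdots P_{\alpha_l}).\tag{4}$$

Write $F\mapsto F'$ for the endomorphism $y_u\mapsto y_{u+N}$ of $\mathcal T$, which raises every level by one.

**Lemma 1 (rotation).** *If $G$ is homogeneous of degree $d$, then $\tau(G'F)=t^d\,\tau(FG)$.*

*Proof.* We may take $F$ and $G$ to be words. For a letter $u$ of $F$ and a letter $v$ of $G$, we have $0<(v+N)-u<N$ if and only if $0<u-v<N$. So $G'F$ and $FG$ have the same dinv. Apply (3). ∎

**Lemma 2.** *Let $\theta=\sum_{v\ge N}y_v$. Then $[\theta,P_k]=(q-1)P_{k+1}$ for $k\ge1$.*

*Proof.* Write $u\nearrow v$ if $u<v<u+N$. The defining relations give
$$\frac{[\theta,y_u]}{q-1}=\sum_{v\ge N,\ u\nearrow v}y_uy_v-\sum_{v\ge N,\ v\nearrow u}y_vy_u ,$$
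and the second sum is empty when $u<N$. Expand $[\theta,P_k]/(q-1)$ by the Leibniz rule, without reordering any letters. The result is a sum of words $\mathbf u=u_0u_1\cdots u_k$ with $u_0<N\le u_1,\dots,u_k$.

For such a word, let $\varepsilon_j$ be $1$ if $u_{j-1}\nearrow u_j$ and $0$ otherwise, and let $\varepsilon_{k+1}=0$. The coefficient of $\mathbf u$ is the sum of $\varepsilon_j-\varepsilon_{j+1}$ over those $1\le j\le k$ for which deleting $u_j$ leaves an admissible word.

We claim that if $\varepsilon_j\ne\varepsilon_{j+1}$, then deleting $u_j$ does not change whether the word is admissible. This is clear for $j=k$. For $j<k$, write $(a,b,c)=(u_{j-1},u_j,u_{j+1})$.

- Suppose $a\nearrow b$ but not $b\nearrow c$. Either $c\le b$, and $ab$, $bc$, $ac$ are all admissible; or $c\ge b+N$, and neither $bc$ nor $ac$ is.
- Suppose $b\nearrow c$ but not $a\nearrow b$. Either $b\le a$, and $ab$, $bc$, $ac$ are all admissible; or $b\ge a+N$, and neither $ab$ nor $ac$ is.

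This proves the claim. So the coefficient is $0$ if $\mathbf u$ is not admissible. If $\mathbf u$ is admissible, the coefficient is $\sum_{j=1}^k(\varepsilon_j-\varepsilon_{j+1})=\varepsilon_1=1$. ∎

## 3. A commuting family and an exchange lemma

The $q$-exponential $\Psi(z)=\sum_{m\ge0}z^m/(q;q)_m=\Omega[z/(1-q)]$ satisfies
$$\Psi(qz)=(1-z)\Psi(z),\qquad\qquad \Psi(U+V)=\Psi(U)\Psi(V)\quad\text{if }VU=qUV.\tag{5}$$
The first identity follows by comparing coefficients. The second is Schützenberger's form of the $q$-binomial theorem, $(U+V)^m=\sum_k\binom mk_qU^kV^{m-k}$.

Put $\xi=P_1=y_0+\dots+y_{N-1}$ and
$$Q(z)=\Psi(zy_0)\,\Psi(zy_1)\,\Psi(zy_2)\cdots .$$
Distinct letters of the same level $q$-commute, so (5) gives
$$Q(z)=\Psi(z\xi)\,Q'(z).\tag{6}$$
Here, as everywhere, the prime denotes the shift of levels.

**Lemma 3.** *We have $Q'(z)\,\xi\,Q'(z)^{-1}=\xi-zP_2$ and $Q(z)Q(w)=Q(w)Q(z)$.*

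*Proof.* Recall that $P_2=\sum_{u<N\le v<u+N}y_uy_v$.

Fix $u<N$, and split $\xi'=U+V$, where $U$ is the sum of the terms $y_v$ with $v<u+N$. Then $VU=qUV$, $Uy_u=qy_uU$ and $Vy_u=y_uV$. By (5),
$$\Psi(z\xi')\,y_u=y_u\Psi(qzU)\Psi(zV)=y_u(1-zU)\,\Psi(z\xi').$$
Summing over $u$ gives $\Psi(z\xi')\,\xi=(\xi-zP_2)\Psi(z\xi')$. The first assertion follows, because $Q'(z)=\Psi(z\xi')Q''(z)$ and $Q''(z)$ commutes with $\xi$.

Next fix $v$ of level $1$, and split $\xi=U+V$, where now $V$ is the sum of the terms $y_u$ with $u>v-N$. Then
$$Vy_v\,\xi=(VU+qV^2)\,y_v=q\,\xi\,Vy_v .$$
Summing over $v$ gives $P_2\,\xi=q\,\xi P_2$. By the first assertion and (5),
$$Q'(z)\Psi(w\xi)=\Psi(w\xi-zwP_2)\,Q'(z)=\Psi(w\xi)\Psi(-zwP_2)\,Q'(z).$$
Together with (6), this yields
$$Q(z)Q(w)=R\cdot Q'(z)Q'(w),\qquad\text{where } R=\Psi(z\xi)\Psi(w\xi)\Psi(-zwP_2).$$
Iterating gives $Q(z)Q(w)=RR'R''\cdots$. The limit is valid because each monomial involves only finitely many levels. Since $R$ is symmetric in $z$ and $w$, so is $Q(z)Q(w)$. ∎

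By an *alphabet* we mean an algebra homomorphism $\Lambda\to\mathcal T$, written plethystically. By Lemma 3 the coefficients of $Q(z)$ commute, so there is a unique alphabet $f\mapsto f[A]$ with
$$Q(z)=\Omega\Big[\frac{zA}{1-q}\Big]=\exp\sum_{r\ge1}\frac{z^r\,p_r[A]}{r(1-q^r)} .$$
It preserves degree, and
$$\Omega[zA]=Q(z)\,Q(qz)^{-1}=Q(qz)^{-1}Q(z).\tag{7}$$
Define the alphabet $A'$ by $f[A']=f[A]'$. It corresponds to $Q'$ in the same way, and $p_1[A']=\theta$.

The images of $A$ and $A'$ need not commute with each other, so the order of factors below matters.

**Lemma 4 (exchange).** *Let $A_1,A_2$ be alphabets, and put $Q_i(z)=\Omega[zA_i/(1-q)]$. Let $g\in\mathcal T$ be such that $Q_1(z)\,g\,Q_2(z)^{-1}$ has degree at most $1$ in $z$. Define*
$$g_0=g,\qquad g_{k+1}=\frac{p_1[A_1]\,g_k-g_k\,p_1[A_2]}{q-1},\qquad g(z)=\sum_{k\ge0}g_kz^k .$$
*Then, for all $f\in\Lambda$ and $k\ge0$:*

*(a)* $\ g(z)=Q_1(z)^{-1}g\,Q_2(z)$;

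*(b)* $\ g_k\,f[A_2]=\sum_{j}f^{(j)}[A_1]\,g_{k+j}$;

*(c)* $\ f[A_1]\,g=[z^0]\ g(z)\,f[A_2-(1-q)/z]$.

*Proof.* Let $L_r$ be left multiplication by $p_r[A_1]$, and let $R_r$ be right multiplication by $p_r[A_2]$. All these operators commute. Put $\partial_r=(R_r-L_r)/(1-q^r)$, so that $g_k=\partial_1^kg$. The hypothesis says that the two sides of
$$\exp\Big(-\sum_{r\ge1}\frac{z^r\partial_r}{r}\Big)=1-z\partial_1$$
agree on $g$. By commutativity, they agree on the whole module generated from $g$ by the $L_r$ and $R_r$.

Taking inverses on this module gives (a). Taking logarithms gives $\partial_r=\partial_1^r$ there, that is,
$$R_r=L_r+(1-q^r)\partial_1^r,\qquad L_r=R_r-(1-q^r)\partial_1^r .$$
Substitute these for the power sums $p_r$ in $f$. The first, applied to $g_k$, gives (b). The second, applied to $g$, gives (c). ∎

## 4. The combinatorial side

Define
$$\Phi(f)=\tau\big(f[(t-1)A]\big)\qquad(f\in\Lambda).$$

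**Proposition 5.** $\ \tau(P_{\alpha_1}\cdots P_{\alpha_l})=(-1)^n\,\Phi(C_\alpha)$.

*Proof.* For $f\in\Lambda$, expand $f[X-Y]=\sum_s\phi_s[X]\,\psi_s[Y]$ and put
$$\rho(f)=\sum_s\phi_s[A']\,\psi_s[A].$$
Thus $\rho(f)$ is $f[A'-A]$ with all the $A'$ factors placed on the left. By Lemma 1,
$$\tau(\rho(f))=\sum_s\tau\big(\psi_s[A]\,\phi_s[tA]\big)=\Phi(f).\tag{8}$$

By Lemma 3, we may apply Lemma 4 with $A_1=A_2=A'$ and $g=\xi$. By Lemma 2, $g_k=P_{k+1}$. Using (7), then (6) and (5), and finally Lemma 4(a), we find
$$\begin{aligned}
\sum_{k\ge0}\rho(h_k)z^k=\Omega[zA']\,\Omega[-zA]
&=Q'(qz)^{-1}Q'(z)\,Q(z)^{-1}Q(qz)\\
&=Q'(qz)^{-1}(1-z\xi)\,Q'(qz)\\
&=1-\sum_{k\ge1}q^{k-1}P_kz^k .
\end{aligned}$$
So $P_k=-q^{1-k}\rho(h_k)$ for $k\ge1$. Lemma 4(b) now gives
$$P_k\,\rho(f)=\sum_{j,s}\phi_s^{(j)}[A']\,P_{k+j}\,\psi_s[A]
=-\sum_jq^{1-k-j}\sum_s\phi_s^{(j)}[A']\,\rho(h_{k+j})\,\psi_s[A].$$
In the inner sum, all the $A'$ factors already stand to the left of all the $A$ factors. Since $f^{(j)}[X-Y]=\sum_s\phi_s^{(j)}[X]\psi_s[Y]$, that sum equals $\rho(h_{k+j}f^{(j)})$. Hence
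$$P_k\,\rho(f)=\rho(\mathsf C_kf).$$
Starting from $\rho(1)=1$, we obtain $P_{\alpha_1}\cdots P_{\alpha_l}=(-1)^n\rho(C_\alpha)$. Apply (8). ∎

## 5. Identifying $\nabla$

Let $\kappa$ be the automorphism of $\mathcal T$ that multiplies $y_u$ by $q$ for $u<N$ and fixes the other generators.

**Lemma 6.** $\ \tau\big(\kappa(f[(t-1)A])\big)=\Phi(D_0f)$ *for all $f\in\Lambda$.*

*Proof.* By (6) and (5),
$$\kappa Q(z)=\Psi(qz\xi)Q'(z)=(1-z\xi)Q(z).$$
So Lemma 4 applies with $f[A_1]=\kappa(f[A])$, $A_2=A$ and $g=1$. Part (a), together with (6) and (7), gives
$$g(z)=Q'(z)^{-1}\Psi(qz\xi)^{-1}Q(z)=Q'(z)^{-1}Q'(qz)\,Q(qz)^{-1}Q(z)=\Omega[-zA']\,\Omega[zA].$$
Part (c), applied to the symmetric function $f[(t-1)X]$, gives
$$\kappa\big(f[(t-1)A]\big)=[z^0]\ \Omega[-zA']\,\Omega[zA]\,f[(t-1)A+M/z].$$
Apply $\tau$. By Lemma 1, the left factor $\Omega[-zA']$ may be replaced by a right factor $\Omega[-tzA]$. All the factors now commute, and the result is
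$$\tau\Big([z^0]\ \Omega[-z(t-1)A]\,f[(t-1)A+M/z]\Big)=\Phi(D_0f).\qquad∎$$

**Proposition 7.** *If $f$ is homogeneous of degree $n\le N$, then $\Phi(f)=(-1)^n(\nabla f)(x_1,\dots,x_N)$.*

*Proof.* For $s=0,1$, put
$$K_s(x;z)=\tau\big(\kappa^s(Q(z_N)\cdots Q(z_2)Q(z_1))\big).$$
We compute this in two ways.

First expand the product. Let $m_{aij}$ be the exponent taken from $Q(z_j)$ for the letter of level $a$ and label $i$. The monomial taken from each factor is sorted, so dinv pairs occur only between different factors. By (3),
$$K_s(x;z)=\sum_mq^{\,d(m)+s\sum_{i,j}m_{0ij}}\prod_{a,i,j}\frac{(t^ax_iz_j)^{m_{aij}}}{(q;q)_{m_{aij}}},\tag{9}$$
where $m$ runs over finitely supported arrays of nonnegative integers and, by (2),
$$d(m)=\sum_{a\ge0}\Big(\sum_{i<i',\ j>j'}m_{a,i,j}\,m_{a,i',j'}+\sum_{i>i',\ j>j'}m_{a+1,i,j}\,m_{a,i',j'}\Big).$$
Both inner sums are unchanged by the transposition $m_{aij}\leftrightarrow m_{aji}$. Therefore
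$$K_s(x;z)=K_s(z;x).\tag{10}$$
By Lemma 3, $K_s$ is symmetric in $z_1,\dots,z_N$. By (10), it is also symmetric in $x_1,\dots,x_N$.

Second, put $Z=z_1+\dots+z_N$. Then $Q(z_N)\cdots Q(z_1)=\Omega[AZ/(1-q)]$, which is the left side of (F1) at $X=(t-1)A$. By Lemma 6 and (F2),
$$K_s(x;z)=\sum_\mu c_\mu\,\delta_\mu^{\,s}\;\Phi(\tilde H_\mu)\;\tilde H_\mu[Z]\qquad(s=0,1).\tag{11}$$
Since $N\ge n$, the $\tilde H_\mu$ with $\mu\vdash n$ form a basis of the symmetric polynomials of degree $n$ in $N$ variables. So each $\Phi(\tilde H_\mu)$ with $\mu\vdash n$ is symmetric in $x$, and we may write
$$c_\mu\Phi(\tilde H_\mu)=\sum_{\lambda\vdash n}b_{\lambda\mu}\tilde H_\lambda(x).$$
For $s=0$ and $s=1$, equation (10) says that
$$b_{\lambda\mu}=b_{\mu\lambda}\qquad\text{and}\qquad b_{\lambda\mu}\delta_\mu=b_{\mu\lambda}\delta_\lambda .$$
The $\delta_\mu$ are distinct, so $b_{\lambda\mu}=0$ for $\lambda\ne\mu$. Thus $\Phi(\tilde H_\mu)=\sigma_\mu\tilde H_\mu(x)$ for some scalars $\sigma_\mu$.

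To find them, set $x=(1,0,\dots,0)$. Only arrays supported on $i=1$ survive in (9), and these have $d(m)=0$. Hence
$$K_0(1,0,\dots,0;z)=\prod_{a,j}\Psi(t^az_j)=\Omega[Z/M]=\sum_\mu c_\mu\tilde H_\mu[-1]\,\tilde H_\mu[Z],$$
by (F1) at $X=-1$. Comparing with (11) gives $\sigma_\mu\tilde H_\mu[1]=\tilde H_\mu[-1]$. By (F3), $\sigma_\mu=(-1)^nq^{n(\mu')}t^{n(\mu)}$. ∎

**Proof of (A1).** By (4) and Propositions 5 and 7,
$$\sum_{\operatorname{touch}(\pi)=\alpha}\operatorname{wt}(\pi)=\tau(P_{\alpha_1}\cdots P_{\alpha_l})=(-1)^n\Phi(C_\alpha)=\nabla C_\alpha$$
in $N$ variables, for every $N\ge n$. ∎

## 6. Theorem B and the second form of Theorem A

The proofs of (B1)–(B3) use neither Sections 2–5 nor Macdonald polynomials.

**Proof of (B1).** The operator $\Gamma=\sum_{k\ge1}\mathsf C_k$ raises degree, so it acts on formal series of symmetric functions. Put
$$F(z)=\Omega\Big[-X\frac{1-z}{1-q}\Big]=\sum_{n\ge0}(-1)^ne_n\Big[X\frac{1-z}{1-q}\Big].$$
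The substitution $X\mapsto X+(1-q)w$ multiplies $F(qz)$ by $(1-w)/(1-qzw)$. The coefficients of $w^0,\dots,w^{m-1}$ in this factor sum to $(qz)^{m-1}$. Collecting the terms with $k+j=m$ in the definition of $\mathsf C_k$, we get
$$\Gamma F(qz)=-\sum_{m\ge1}z^{m-1}h_m\,F(qz).$$
Hence
$$(1-z\Gamma)F(qz)=\Omega[zX]\,F(qz)=F(z).$$
Since $F(1)=1$, the $q$-binomial theorem gives, for every $r\ge0$,
$$F(q^r)=\prod_{i=0}^{r-1}(1-q^i\Gamma)^{-1}\,1=\sum_{k\ge0}\frac{(q^r;q)_k}{(q;q)_k}\,\Gamma^k1 .$$
It follows that $F(z)=\sum_k\frac{(z;q)_k}{(q;q)_k}\Gamma^k1$, because in each degree both sides are polynomials in $z$ that agree at infinitely many points. The degree $n$ part of $\Gamma^k1$ is $(-1)^n\sum_{\alpha\models n,\,\ell(\alpha)=k}C_\alpha$. The polynomials $(z;q)_k$ are linearly independent, so (B1) follows. ∎

The case $r=1$ also gives $e_n=\sum_{\alpha\models n}C_\alpha$.

**Proof of (B2).** We follow the induction of [HMZ], with a shorter proof of the commutation relation it needs. The operators $\mathsf B_m$ and $\mathsf C_k$ are the coefficients of $z^m$ and $w^k$ in
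$$\mathsf B(z)f=\Omega[-zX]\,f\Big[X+\frac{1-q}z\Big],\qquad \mathsf C(w)f=-q\,\Omega\Big[\frac{wX}q\Big]f\Big[X+\frac{1-q}w\Big].$$
Put $\zeta=w/(qz)$ and $W(z,w)=-q\,\Omega[(w/q-z)X]\,f[X+(1-q)(1/z+1/w)]$. Then
$$\big(\mathsf B(z)\mathsf C(w)-q\,\mathsf C(w)\mathsf B(z)\big)f
=\Big(\Omega[(1-q)\zeta]-q\,\Omega[(1-q^{-1})/\zeta]\Big)W
=(1-q)\sum_{i\in\mathbb Z}\zeta^i\,W .$$
The coefficient of $z^mw^k$ on the right is $(1-q)q^{-k}[z^{m+k}]\,W(z,qz)$. But $W(z,qz)$ contains no positive power of $z$. So $\mathsf B_m\mathsf C_k=q\,\mathsf C_k\mathsf B_m$ whenever $m+k>0$.

Since $(-1)^m\mathsf B_m1=e_m=\sum_{\gamma\models m}C_\gamma$, we obtain, for $m\ge1$,
$$(-1)^m\mathsf B_mC_\beta=q^{\ell(\beta)}\sum_{\gamma\models m}C_{(\beta,\gamma)} .$$
Apply this successively with $m=\alpha_1,\dots,\alpha_l$. Each $\beta\le\alpha$ arises exactly once, with exponent $\sum_{k<l}(r_1+\dots+r_k)=\operatorname{doff}_\alpha(\beta)$. ∎

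**Proof of (B3).** For $\alpha\ge\beta\ge\gamma$, let $I\subseteq J\subseteq L$ be their sets of partial sums in $\{1,\dots,n-1\}$. Then
$$\operatorname{doff}_\beta(\gamma)=\sum_{j\in J}\#\{i\in L:i\le j\},\qquad
\operatorname{doff}_{\overleftarrow\alpha}(\overleftarrow\beta)=\sum_{j\in J}\#\{i\in I:i\le j\}.$$
Put $\nu(j)=\#\{i\in L\setminus I:i\le j\}$. After substituting (B2) into the right side of (B3), the term $C_\gamma$ appears with coefficient
$$(-q)^{|I|}\sum_{I\subseteq J\subseteq L}\ \prod_{j\in J}\big(-q^{\nu(j)-1}\big)=\prod_{j\in I}q^{\nu(j)}\prod_{j\in L\setminus I}\big(1-q^{\nu(j)-1}\big).$$
This equals $1$ if $L=I$. Otherwise the factor with $j=\min(L\setminus I)$ vanishes. ∎

**Proof of (A2) and of its equivalence with (A1).** Fix $n$. By (B2), the matrix $\big(q^{\operatorname{doff}_\alpha(\beta)}\big)_{\beta\le\alpha}$ carries the left sides of the equations (A1) to the left sides of the equations (A2). By definition, it does the same for the right sides. The matrix is triangular with nonzero diagonal entries, so the two systems of equations are equivalent. Since (A1) holds, so does (A2). ∎
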